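\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\bdy}{\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inter}{\operatorname{int}}

\title{Spacious knots from finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kent and Purcell proved that there are hyperbolic knots in the 3-sphere whose complements have large injectivity radius on nearly all of their volume. We give a short new proof. Earlier arguments obtain the bulk of the volume by approximating the infinite cyclic cover of a mapping torus. Ours obtains it from isometric copies of a single manifold with totally geodesic boundary, built as a finite cover. The only deep ingredients are Thurston's hyperbolization and Dehn filling theorems.
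\end{abstract}

\maketitle

\section{Introduction}

The complement of a hyperbolic knot in $\SSS^3$ has a cusp, so it has points of arbitrarily small injectivity radius. Purcell and Souto \cite{PS} showed that it may nevertheless contain an embedded ball as large as one likes. Brock and Dunfield \cite{BD} constructed integer homology spheres in which most points are centers of large embedded balls, and asked whether knot complements can behave in the same way. Kent and Purcell \cite{KP} showed that they can.

To state their result, write $M^{\geq R}$ for the set of points of a hyperbolic 3-manifold $M$ at which the injectivity radius is at least $R$. Following \cite{KP}, we call $\vol(M^{\geq R})/\vol(M)$ the \emph{$R$-volume ratio} of $M$.

\begin{theorem}[Kent--Purcell]\label{Thm:Main}
For all $R>0$ and $\epsilon>0$, some knot in $\SSS^3$ has hyperbolic complement $M$ satisfying
\[ \frac{\vol(M^{\geq R})}{\vol(M)}>1-\epsilon. \]
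\end{theorem}

Equivalently, some sequence of hyperbolic knot complements Benjamini--Schramm converges to $\HH^3$. This paper gives a simpler proof.

The arguments of \cite{BD} and \cite{KP} begin by passing to a finite cover of a mapping torus, to make it thick. They then reproduce its geometry approximately inside long product regions. Controlling that approximation is the hard step. In \cite[\S3]{BD} it takes the strong convergence theorems of Thurston and McMullen, the Brock--Bromberg drilling theorem, and Minsky's bounded geometry theorem. The proof in \cite{KP} adapts this convergence result to punctured surfaces, and also uses Myers's hyperbolic tangles, Brunnian mapping classes, and uniform Dehn filling estimates. Bader, Gelander and Sauer \cite{BGS} fill all but the middle component of the links of \cite{BD}. The resulting manifolds are knot complements, so this gives another route to Theorem~\ref{Thm:Main}, resting on the same hard step.

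We avoid that step by reversing the order. We first choose a product region of large volume, then make it thick by passing to a finite cover, and finally repeat it by reflecting in its boundary. Every copy has exactly the same geometry, so there is no approximation to control. The difficulty is that the boundary of the cover need not consist of thrice-punctured spheres, so nothing guarantees that it can be glued isometrically to anything except its mirror image. We get around this with Baumslag's proof that surface groups are fully residually free \cite{Baumslag}, which lets us choose a cover in which some pants decomposition lifts to a pants decomposition.

The topological framework is borrowed. Placing curves symmetrically on parallel copies of a Heegaard surface, cutting along thrice-punctured spheres, and filling so that the twists cancel is the scheme of \cite[\S2.4]{BD}. Leaving the middle curve as the knot is suggested at the end of \cite[\S2]{BD} and is done in \cite{BGS}. Baker \cite{Baker} had earlier used such nested fillings to produce knots of large volume, and regluing along thrice-punctured spheres goes back to Adams \cite{Adams}. Our contribution is the construction of the thick pieces, together with a way of closing up the ends using a fibered link.

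\subsection{Outline of the argument}
Section~\ref{Sec:Stacks} builds thickened surfaces, with curves removed, that have large $R$-volume ratio, arbitrarily large volume, and a fixed rigid boundary. Section~\ref{Sec:Topology} places two of them in a link complement that has infinitely many fillings to knot complements. Section~\ref{Sec:Pieces} shows that the rest of this link complement consists of three fixed hyperbolic pieces, whose volume is therefore negligible. Section~\ref{Sec:Knots} performs the filling and proves Theorem~\ref{Thm:Main}.

\section{Thick stacks}\label{Sec:Stacks}

We call an orientable 3-manifold \emph{hyperbolic} if it carries a complete hyperbolic metric of finite volume whose boundary is totally geodesic or empty. In general, $M^{\geq R}$ denotes the set of points that are at distance at least $R$ from $\bdy M$ and lie on no essential loop of length less than $2R$. These are the centers of embedded open hyperbolic balls of radius $R$. In particular, a point of $M^{\geq R}$ keeps this property when other pieces are glued to $\bdy M$.

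Curves on surfaces are simple, closed and essential, and are compared up to isotopy. Given multicurves $C_1,\dots,C_m$ on a closed oriented surface $\Sigma$ of genus at least two, define the \emph{stack}
\[ \Sigma[C_1,\dots,C_m]=\bigl(\Sigma\times[1,m]\bigr)-\bigcup_{j=1}^m C_j\times\{j\}. \]
A stack with $m=2$ is a \emph{block}. Note that $\Sigma[C_2,C_1]$ is the mirror image of $\Sigma[C_1,C_2]$.

Almost all of the volume of our knots will come from the next result. It is essential that $\Sigma$ and $P$ stay fixed as the volume grows.

\begin{proposition}\label{Prop:Thick}
Let $R>0$ and $0<\epsilon<1$. There are a closed surface $\Sigma$ of genus at least two and a pants decomposition $P$ of $\Sigma$ for which there exist hyperbolic stacks $\Sigma[P,C_2,\dots,C_{m-1},P]$ of arbitrarily large volume, all with $R$-volume ratio greater than $1-\epsilon$.
\end{proposition}

We quote two theorems of Thurston.

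\begin{theorem}[Hyperbolization \cite{Thurston, Morgan}]\label{Thm:Block}
If $P$ is a pants decomposition of $\Sigma$ and $C$ is a multicurve that meets every curve of $P$ essentially, then $\Sigma[P,C]$ is hyperbolic, with a rank-1 cusp for each curve of $P$ and of $C$.
\end{theorem}

This is the hyperbolization theorem for acylindrical pared manifolds. It applies because essential annuli in $\Sigma\times[1,2]$ are isotopic to vertical ones, and every curve disjoint from $P$ is a curve of $P$. If $C$ is also a pants decomposition, the hypothesis just says that $P$ and $C$ have no curve in common.

\begin{theorem}[Dehn filling {\cite{Notes}, \cite[Chapter E]{BP}}]\label{Thm:Fill}
Let $M$ be hyperbolic. Let $M_1,M_2,\dots$ be Dehn fillings of $M$ along a fixed set of rank-2 cusps, with no slope used twice on any cusp. Then $M_n$ is hyperbolic for large $n$, and $\vol(M_n)\to\vol(M)$. If $\bdy M=\emptyset$, then each compact subset of $M$ embeds in $M_n$, for large $n$, by smooth maps whose bilipschitz constants tend to $1$.
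\end{theorem}

As usual, the case $\bdy M\neq\emptyset$ follows by filling the double symmetrically and applying Mostow--Prasad rigidity.

All of our fillings are of one kind. If a curve $c$ has been removed from a level $\Sigma\times\{j\}$, its cusp has distinct slopes $1/n$, for $n\in\mathbb{Z}$, measured in the framing given by the surface. Filling along $1/n$ amounts to restoring $c$, cutting along that level, and regluing the lower side to the upper side by the $n$th power of the Dehn twist about $c$ \cite{Lickorish}.

\begin{lemma}\label{Lem:Glue}
Let $M$ be an orientable manifold obtained from finitely many hyperbolic pieces by identifying some boundary components in pairs. Suppose each identification is either an isometry or a homeomorphism of thrice-punctured spheres. Then $M$ has a hyperbolic metric that restricts to the given metric on each piece.
\end{lemma}

\begin{proof}
A homeomorphism of hyperbolic thrice-punctured spheres is isotopic to an isometry. So we may glue by isometries, and only completeness needs checking. A horospherical cross-section of a rank-1 cusp is a flat annulus, bounded by two horocycles of equal length. Choose these cross-sections to have the same small circumference in every rank-1 cusp. The gluing isometries match up their boundaries, so the annuli assemble into flat tori and annuli, which bound complete cusps of $M$.
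\end{proof}

For the rest of this section, $S$ is the closed surface of genus two.

\begin{lemma}\label{Lem:Big}
There are hyperbolic blocks $S[A,B]$ of arbitrarily large volume in which $A$ and $B$ are pants decompositions.
\end{lemma}

\begin{proof}
Take pants decompositions $A$ and $A'$ with no common curve. Then $S[A,A']$ is hyperbolic, say of volume $v$. By Lemma~\ref{Lem:Glue}, the stack $S[A,A',A,\dots,A',A]$ made of $2k$ blocks is hyperbolic of volume $2kv$. Fill every curve on an interior level along $1/n$. The result is a block $S[A,B]$, where $B$ is the image of $A$ under a product of Dehn twists. By Theorem~\ref{Thm:Fill}, for large $n$ it is hyperbolic of volume greater than $2kv-1$.
\end{proof}

The next lemma supplies the cover. Its proof is Baumslag's folding argument, in the form given in \cite[\S2]{BGSS}, keeping track of the curves that die.

\begin{lemma}\label{Lem:Cover}
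Let $\Gamma$ be a finite set of nontrivial elements of $\pi_1(S)$. There are a finite-index normal subgroup $N$ of $\pi_1(S)$ and a pants decomposition $Q$ of $S$ such that $N$ contains every curve of $Q$ and no element of $\Gamma$.
\end{lemma}

\begin{proof}
We use the following elementary fact \cite[Proposition 1]{Baumslag}, \cite[Lemma 2.1]{BGSS}. If $u,z_1,\dots,z_\ell$ are elements of a free group and no $z_i$ commutes with $u$, then $z_1u^{n_1}\cdots z_\ell u^{n_\ell}\neq1$ whenever all the $|n_i|$ are sufficiently large.

View $S$ as the boundary of the handlebody $T\times[0,1]$, where $T$ is a one-holed torus. Then $\pi_1(S)=\Phi*_{\langle u\rangle}\Phi'$, where $\Phi$ and $\Phi'$ are copies of the free group $\pi_1(T)$ and $u$ is represented by $\bdy T$. Inclusion into the handlebody induces a homomorphism $r\colon\pi_1(S)\to\pi_1(T)$, which is an isomorphism on each factor. Let $\tau$ be the Dehn twist about $\bdy T$ that fixes $\Phi$ and conjugates $\Phi'$ by $u$, and put $r_n=r\circ\tau_*^n$.

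If $\gamma\in\Gamma$ is conjugate into a factor, then $r_n(\gamma)\ne1$ for all $n$. Otherwise $\gamma$ is conjugate to a product $x_1y_1\cdots x_ky_k$ with $x_i\in\Phi-\langle u\rangle$ and $y_i\in\Phi'-\langle u\rangle$. Then $r_n(\gamma)$ is conjugate to
\[ r(x_1)\,u^n\,r(y_1)\,u^{-n}\cdots r(x_k)\,u^n\,r(y_k)\,u^{-n}. \]
The centralizer of $u$ in $\pi_1(T)$ is $\langle u\rangle$, so this is nontrivial for large $n$. Fix $n$ such that $1\notin r_n(\Gamma)$. Since free groups are residually finite, we can compose $r_n$ with a map to a finite group that kills no element of $r_n(\Gamma)$. Let $N$ be the kernel of the composition.

Finally, let $Q_0$ be a pants decomposition of $S$ whose curves bound disks in the handlebody. Then $r_n$ kills every curve of $Q=\tau^{-n}(Q_0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Thick}]
The boundary of a block $W=S[A,B]$ as in Lemma~\ref{Lem:Big} consists of four thrice-punctured spheres, so it has area $8\pi$. The normal exponential map of $\bdy W$ has Jacobian $\cosh^2t$ at distance $t$. Hence the $R$-neighborhood of $\bdy W$ has volume at most $8\pi R\cosh^2R$. Choose $W$ so large that this is less than $\epsilon\vol(W)$. Then there is a compact set $Z\subset W$, at distance at least $R$ from $\bdy W$, with
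\begin{equation}\label{Eq:Z}
\vol(Z)>(1-\epsilon)\vol(W).
\end{equation}

Since $Z$ is compact, the essential loops of length less than $2R$ that meet $Z$ represent only finitely many conjugacy classes in $\pi_1(W)=\pi_1(S)$. Let $\Gamma$ consist of one representative of each, together with representatives of the three curves of $A$. Take $N$ and $Q$ from Lemma~\ref{Lem:Cover}. Let $\Sigma\to S$ be the cover corresponding to $N$, let $d$ be its degree, and let $\widetilde A$, $\widetilde B$ and $P$ be the preimages of $A$, $B$ and $Q$. We make three observations.
\begin{enumerate}
\item \emph{$P$ is a pants decomposition of $\Sigma$.} The fundamental group of each component of $S-Q$ is generated by peripheral loops, and these lie in $N$. So each component lifts homeomorphically.
\item \emph{The block $E=S[Q,A]$ is hyperbolic.} The curves of $Q$ lie in $N$ and those of $A$ do not, so Theorem~\ref{Thm:Block} applies.
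\item \emph{The cover $\widetilde W=\Sigma[\widetilde A,\widetilde B]$ of $W$ satisfies $\vol(\widetilde W^{\geq R})\geq d\vol(Z)$.} A point over $Z$ is at distance at least $R$ from $\bdy\widetilde W$. An essential loop of length less than $2R$ through such a point would project to an element of $N$ conjugate into $\Gamma$, and there is no such element.
\end{enumerate}

Now consider the stack
\[ S[Q,A,B,A,B,\dots,A,B,A,Q], \]
in which $B$ appears $k$ times. It consists of $2k$ copies of $W$ and two copies of $E$, half of them reflected, glued along thrice-punctured spheres. It is hyperbolic by Lemma~\ref{Lem:Glue}, and hence so is its $d$-fold cover
\[ Y_k=\Sigma[P,\widetilde A,\widetilde B,\dots,\widetilde B,\widetilde A,P]. \]
This cover contains $2k$ copies of $\widetilde W$ with disjoint interiors. Thus $\vol(Y_k)\to\infty$, and by (3),
\[ \frac{\vol(Y_k^{\geq R})}{\vol(Y_k)}\geq\frac{2k\vol(Z)}{2k\vol(W)+2\vol(E)}. \]
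By \eqref{Eq:Z}, the right side exceeds $1-\epsilon$ for all large $k$.
\end{proof}

\section{The topological setup}\label{Sec:Topology}

Fix a closed surface $\Sigma$ of genus $g\geq2$ and a pants decomposition $P$ of $\Sigma$. We first make some choices that depend only on these data.

The $(2,g+1)$ torus link is fibered, and its fiber has Euler characteristic $1-g$. Two fibers $F$ and $F'$ meet along the link $\bdy F$ and form a closed surface of genus $g$, which splits $\SSS^3$ into handlebodies $H_-$ and $H_+$. Each of $H_\pm-\bdy F$ is a product $\inter F\times[0,1]$ with ends $\inter F$ and $\inter F'$. These product structures give homeomorphisms $\rho_\pm\colon\inter F\to\inter F'$. Choose a multicurve $D\subset \inter F$ that cuts $F$ into pairs of pants, and set
\[ C=\bdy F\cup D,\qquad P_\pm=C\cup\rho_\pm(D). \]
Both $P_+$ and $P_-$ are pants decompositions of $F\cup F'$.

Identify $F\cup F'$ with $\Sigma$ in such a way that $P$ has no curve in common with $P_+$ or $P_-$. Also choose a curve $K\subset\Sigma$ that meets every curve of $P$ essentially. Both choices are possible: if $f$ is pseudo-Anosov and $a$ and $b$ are curves, then $f^n(a)$ meets $b$ essentially for all large $n$ \cite[Chapter 14]{FM}.

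Now let $Y=\Sigma[C_1,\dots,C_m]$ be a stack with $m\geq 2$ and $C_1=C_m=P$. Put $C_0=K$ and $C_{m+1}=C$. Thicken the Heegaard surface, so that
\[ \SSS^3=H_-\cup\bigl(\Sigma\times[-m-1,m+1]\bigr)\cup H_+, \]
and define the link
\[ L(Y)=\bigcup_{|j|\leq m+1}C_{|j|}\times\{j\}. \]
From bottom to top, its levels read
\[ C,\ \underbrace{P,\,C_{m-1},\dots,C_2,\,P}_{\text{mirror image of }Y},\ K,\ \underbrace{P,\,C_2,\dots,C_{m-1},\,P}_{Y},\ C. \]

\begin{lemma}\label{Lem:Knot}
In $\SSS^3-L(Y)$, fill every curve on a positive level along $1/n$ and every curve on a negative level along $-1/n$. For every $n$, the result is the complement of a knot in $\SSS^3$.
\end{lemma}

\begin{proof}
Let $\tau_j$ be the $n$th power of the product of the Dehn twists about the curves of $C_j$. The filled manifold is the complement of $K\times\{0\}$ in the closed manifold obtained from $\SSS^3$ by regluing level $j$ by $\tau_j$ and level $-j$ by $\tau_j^{-1}$, for $1\leq j\leq m+1$. This changes the gluing map from $\bdy H_-$ to $\bdy H_+$ by
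\[ \tau_{m+1}\cdots\tau_1\,\tau_1^{-1}\cdots\tau_{m+1}^{-1}=\mathrm{id}. \]
So the closed manifold is again $\SSS^3$.
\end{proof}

\section{Geometric pieces}\label{Sec:Pieces}

We keep the choices of the previous section, and describe the geometry of the link complement exactly.

\begin{lemma}\label{Lem:Pieces}
There is a constant $V$, independent of $Y$, with the following property. If $Y$ is hyperbolic, then $\SSS^3-L(Y)$ is hyperbolic, has volume $2\vol(Y)+V$, and contains two disjoint isometric copies of $Y$.
\end{lemma}

\begin{proof}
Cut $\SSS^3-L(Y)$ along the levels $\pm1$ and $\pm m$, each of which is a union of thrice-punctured spheres. We obtain $Y$, its mirror image, the middle piece $\Sigma[P,K,P]$, and two caps containing the handlebodies.

The block $\Sigma[P,K]$ is hyperbolic by Theorem~\ref{Thm:Block}. The middle piece is its double along $\Sigma-K$, so it is hyperbolic by Lemma~\ref{Lem:Glue}.

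Next consider the upper cap. If we put the curves of $D$ back, it becomes the block $\Sigma[P,\bdy F]$ together with the product $H_+-\bdy F$, which joins $\inter F$ to $\inter F'$. Absorbing this product into a collar of $\inter F'$, we see the same block with $\inter F$ glued directly to $\inter F'$ by $\rho_+$. In this description $D$ is identified with $\rho_+(D)$. Removing it again shows that the cap is obtained from the block $\Sigma[P,P_+]$ by gluing the pairs of pants in $F$ to those in $F'$ by $\rho_+$. Since $P$ and $P_+$ share no curve, the cap is hyperbolic by Theorem~\ref{Thm:Block} and Lemma~\ref{Lem:Glue}. The same argument applies to the lower cap, with $P_-$ in place of $P_+$.

Lemma~\ref{Lem:Glue} now reassembles the five pieces, and we may take
\[ V=2\vol(\Sigma[P,K])+\vol(\Sigma[P,P_+])+\vol(\Sigma[P,P_-]). \qedhere \]
\end{proof}

\section{Spacious knots}\label{Sec:Knots}

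It remains to choose the stack and fill.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
We may assume that $\epsilon<1$. Apply Proposition~\ref{Prop:Thick} with constants $2R$ and $\epsilon/2$ to obtain $\Sigma$ and $P$, and let $V$ be the constant of Lemma~\ref{Lem:Pieces}. Choose a stack $Y$ from the proposition with $\epsilon\vol(Y)>V$. Then $X=\SSS^3-L(Y)$ is hyperbolic, and
\[ \vol(X^{\geq2R})\geq2\vol(Y^{\geq2R})>(2-\epsilon)\vol(Y)>(1-\epsilon)\bigl(2\vol(Y)+V\bigr)=(1-\epsilon)\vol(X). \]
So there is a compact set $\Omega\subset X^{\geq2R}$ with $\vol(\Omega)>(1-\epsilon)\vol(X)$.

Let $M_n$ be the knot complement obtained from $X$ by the filling of Lemma~\ref{Lem:Knot}. By Theorem~\ref{Thm:Fill}, $M_n$ is hyperbolic for large $n$, and $\vol(M_n)\to\vol(X)$. Moreover, there are $\lambda_n$-bilipschitz embeddings $\phi_n$ of the closed $2R$-neighborhood of $\Omega$ into $M_n$, with $\lambda_n\to1$.

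Suppose that $\lambda_n<3/2$, and let $x\in\Omega$. The closed ball $U$ of radius $3R/2$ about $x$ is embedded, and every path from $\phi_n(x)$ to $\phi_n(\bdy U)$ has length greater than $R$. Any loop of length less than $2R$ through $\phi_n(x)$ therefore stays in the topological ball $\phi_n(U)$, and so is null-homotopic. Hence $\phi_n(\Omega)\subset M_n^{\geq R}$, and
\[ \frac{\vol(M_n^{\geq R})}{\vol(M_n)}\geq\frac{\vol(\Omega)}{\lambda_n^{3}\vol(M_n)}\longrightarrow\frac{\vol(\Omega)}{\vol(X)}>1-\epsilon. \]
Thus $M=M_n$ satisfies the theorem for every sufficiently large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} C.~C. Adams, \emph{Thrice-punctured spheres in hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. \textbf{287} (1985), 645--656.

\bibitem{BGS} U.~Bader, T.~Gelander, and R.~Sauer, \emph{Homology and homotopy complexity in negative curvature}, J. Eur. Math. Soc. \textbf{22} (2020); arXiv:1612.04871.

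\bibitem{Baker} K.~L. Baker, \emph{Surgery descriptions and volumes of Berge knots I: Large volume Berge knots}, J. Knot Theory Ramifications \textbf{17} (2008); arXiv:math/0509054.

\bibitem{Baumslag} G.~Baumslag, \emph{On generalised free products}, Math. Z. \textbf{78} (1962), 423--438.

\bibitem{BP} R.~Benedetti and C.~Petronio, \emph{Lectures on hyperbolic geometry}, Universitext, Springer, 1992.

\bibitem{BGSS} E.~Breuillard, T.~Gelander, J.~Souto, and P.~Storm, \emph{Dense embeddings of surface groups}, Geom. Topol. \textbf{10} (2006), 1373--1389.

\bibitem{BD} J.~F. Brock and N.~M. Dunfield, \emph{Injectivity radii of hyperbolic integer homology 3-spheres}, Geom. Topol. \textbf{19} (2015), 497--523.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{KP} A.~E. Kent and J.~S. Purcell, \emph{Spacious knots}, Math. Res. Lett. \textbf{25} (2018); arXiv:1610.07731.

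\bibitem{Lickorish} W.~B.~R. Lickorish, \emph{A representation of orientable combinatorial 3-manifolds}, Ann. of Math. (2) \textbf{76} (1962), 531--540.

\bibitem{Morgan} J.~W. Morgan, \emph{On Thurston's uniformization theorem for three-dimensional manifolds}, in \emph{The Smith conjecture}, Academic Press, 1984, 37--125.

\bibitem{PS} J.~S. Purcell and J.~Souto, \emph{Geometric limits of knot complements}, J. Topol. \textbf{3} (2010), 759--785.

\bibitem{Notes} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem{Thurston} W.~P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 357--381.

\end{thebibliography}

\end{document}
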